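\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fd}{\mathcal{F}_d}
\newcommand{\Sn}{\mathfrak{S}_n}

\title{\Large\sc Uniqueness of Center-Outward Ranks:\\ an axiomatic derivation of the\\ measure transportation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Center-outward ranks and signs are distribution-free and maximal ancillary. So are many other statistics, and neither property explains why ranks in $\R^d$ should be defined by optimal transport, or why the cost should be quadratic. We show that one more property of univariate ranks does: when two samples admit a common rank vector, their average admits exactly the rank vectors that both admit. In every dimension and at every sample size, a statistic that (a)~is distribution-free, (b)~is maximal, and (c)~has this convexity property must be the optimal assignment of the observations to a fixed grid, for the squared Euclidean distance. No grid, cost, ordering or invariance is assumed. The proof rests on a geometric result of independent interest: a convex fundamental domain for the permutations of $n$ points of $\R^d$ is a Dirichlet--Voronoi domain, unless it has an explicit degeneracy involving three indices. As a consequence, center-outward ranks are the only maximal ancillary statistics whose aligned versions have the convexity property in multiple-output regression. Their lack of rotation invariance, and the absence of a generating group, cannot be repaired without giving up (a), (b) or~(c).
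\end{abstract}

\section{Introduction}

Distribution-free inference for multivariate data now relies largely on optimal transport. The \emph{center-outward ranks and signs} of \citet{CGHH17} and \citet{HBCM21} are obtained by assigning the observations to the points of a fixed grid so as to minimize the sum of squared distances. They have led to tests for independence and two-sample problems \citep{DS23,DBS21}, for multiple-output regression \citep{HHH20}, and for vector autoregressive (VAR) models with unspecified innovation density \citep{HLL20}.

The case for this definition is usually made on two grounds. Center-outward ranks are \emph{distribution-free}, so tests based on them keep their level uniformly over all densities. They are also \emph{essentially maximal ancillary}: no strictly finer statistic is distribution-free. Componentwise, spatial and Mahalanobis ranks all fail the first requirement.

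These two properties, however, do not single out optimal transport. Take any measurable rule that looks at the unordered sample and attaches the labels $1,\ldots,n$ to its points. The resulting vector of labels is distribution-free and maximal ancillary. The ranks of the norms qualify, and so do ranks along a space-filling curve and assignments based on other costs. This non-uniqueness goes back to \citet{Basu59}. On the real line, the natural ordering removes the ambiguity. In dimension $d\ge2$ there is no such ordering, and one may ask whether center-outward ranks are \emph{the} multivariate ranks or one option among many.

We answer this question by adding one property of univariate ranks that makes sense without an ordering. Let $T(x)$ be the set of rank vectors compatible with a sample $x$; it has several elements only in case of ties. Then
\begin{equation}\label{avg}
T\Big(\frac{x+y}{2}\Big)=T(x)\cap T(y)\qquad\text{whenever}\quad T(x)\cap T(y)\neq\emptyset .
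\end{equation}
In words, averaging two samples with the same ranks preserves those ranks and creates no new tie. In a regression or autoregression, \eqref{avg} implies that the parameter values giving the same residual ranks form a convex set. Our main result (Theorem~\ref{main}) is that \emph{every} distribution-free maximal statistic satisfying \eqref{avg} is, up to the names of its values, the center-outward rank vector for some grid. The existence of the grid, the quadratic cost, the symmetric treatment of the observations and location-scale invariance are all conclusions. The result is exact, for every $n$ and $d$.

We know of no earlier uniqueness theorem of this kind for ranks. \citet{HWZ26} address the non-uniqueness of maximal ancillary $\sigma$-fields through an asymptotic criterion, which center-outward ranks are shown to meet. \citet{EGH12} characterize maximal correlation functionals among law-invariant convex risk measures. There a convex functional is given, whereas here its existence is what has to be proved. In mechanism design, anonymity and monotonicity with respect to \emph{given} valuations are known to force optimal assignments in certain settings \citep{AS12,Tierney19}. Condition \eqref{avg} is modeled on the consistency axiom by which \citet{Young75} and \citet{Myerson95} characterize scoring rules in voting. Their arguments use symmetry under all permutations of the outcomes, which is not available for the $n!$ values of a rank vector.

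Geometrically, we have to show that a convex tiling is the normal fan of a polytope. This is false for general tilings. It holds for simple ones in dimension at least three \citep{Aur87}, but the tilings met here are not simple. The analogous question for tilings by translates is the conjecture of \citet{Vor08} on parallelohedra. From that literature we take the idea of propagating normal vectors across faces where three tiles meet. We also borrow the description of a configuration by its pairwise directions \citep{Sinha04}, and the fact that adjacent assignments differ by a single cycle \citep{BR74}.

Section~\ref{sec2} fixes the notation and recalls the facts we need about ancillarity and center-outward ranks. Section~\ref{sec3} states the characterization, first for a single event and then for a statistic. Section~\ref{sec4} draws consequences for regression and VAR models and for invariance, and shows that no assumption can be dropped. All proofs are in the appendices.

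\section{Methodological background}\label{sec2}

\subsection{Notation and general setting}

Fix $n\ge2$ and $d\ge1$. The sample space is $V:=(\R^d)^n$, with elements $x=(x_1,\ldots,x_n)$. Let $\Fd$ be the class of densities on $\R^d$ that are bounded away from $0$ and $\infty$ on compact sets. The observations are i.i.d.\ with unspecified density $f\in\Fd$; in a VAR model they are the residuals at the true parameter value.

Write $[n]:=\{1,\ldots,n\}$, and $\Sn$ for its permutation group. For $\sigma\in\Sn$, let $\sigma x$ be the sample with $(\sigma x)_{\sigma(i)}=x_i$. For $D\subset V$, put $D_\sigma:=\{x:\sigma x\in D\}$. For $v\in\R^d$ and $A\subset[n]$, let $v\one_A$ be the sample with $x_i=v$ for $i\in A$ and $x_i=0$ otherwise, and let $v\one_a:=v\one_{\{a\}}$.

Since ties have to be taken into account, we describe a discrete \emph{statistic} by its \emph{cells} $C_\lambda$. These are closed sets of positive Lebesgue measure that cover $V$ and have pairwise null intersections. The statistic is the map $T(x):=\{\lambda: x\in C_\lambda\}$, which is single-valued almost everywhere.

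\subsection{Distribution-freeness and maximal ancillarity}

An event is \emph{distribution-free} if its probability is the same for all $f\in\Fd$.

\begin{assumption}\label{A1}
{\rm (Distribution-freeness) Every cell of $T$ is distribution-free.}
\end{assumption}

\begin{assumption}\label{A2}
{\rm (Maximality) A distribution-free event contained in a cell is null or differs from that cell by a null set.}
\end{assumption}

Together, these say that $T$ is essentially maximal ancillary. The next lemma is a form of the classical completeness of the order statistic.

\begin{lemma}\label{complete}
An event $B$ is distribution-free if and only if $k_B(x):=\#\{\sigma:\sigma x\in B\}$ is a.e.\ equal to a constant $k$, and its probability is then $k/n!$. Assumptions~\ref{A1} and~\ref{A2} hold if and only if $k_C=1$ a.e.\ for every cell $C$.
\end{lemma}

\subsection{Center-outward ranks and signs}

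A \emph{grid} is an $n$-tuple $g=(g_1,\ldots,g_n)$ of distinct points of $\R^d$. Minimizing $\sum_i\|x_i-g_{\sigma(i)}\|^2$ over $\sigma$ is the same as maximizing
\[
W_\sigma(x):=\sum_{i=1}^n\ip{x_i}{g_{\sigma(i)}} .
\]
The \emph{center-outward statistic} with grid $g$ is $T^g(x):=\arg\max_{\sigma}W_\sigma(x)$. Its cells are the sets $D^g_\sigma$, where
\[
D^g:=\{x: W_{\id}(x)\ge W_\sigma(x)\ \text{for all }\sigma\in\Sn\}.
\]
When $g$ is a regular grid in the unit ball, the modulus and direction of $g_{\sigma(i)}$, $\sigma\in T^g(x)$, give the center-outward rank and sign of $x_i$ in \citet{HBCM21}. We use the same name for every grid. If the gridpoints are collinear, $T^g$ reduces to the ordinary ranks of a linear projection of the data.

\section{A characterization of center-outward ranks}\label{sec3}

\subsection{Convex distribution-free events}

Call $D\subset V$ a \emph{chamber} if it is closed and convex and the sets $D_\sigma$ cover $V$ with pairwise disjoint interiors. By Lemma~\ref{complete}, the chambers are exactly the closed convex events that have probability $1/n!$ under every $f\in\Fd$.

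Every chamber has \emph{directions} (Lemma~\ref{basic}): there are unique unit vectors $u_{ij}=-u_{ji}$, $i\ne j$, such that
\begin{equation}\label{pair}
\ip{x_i-x_j}{u_{ij}}\ge0\qquad\text{for all }x\in D .
\end{equation}
The directions of $D^g$ are $(g_i-g_j)/\|g_i-g_j\|$. A triple of indices is \emph{nested} if its elements can be named $i,j,k$ so that
\[
u_{ik}=u_{jk}\neq\pm u_{ij}.
\]
No triple of $D^g$ is nested, since $u_{ik}=u_{jk}$ makes $g_i,g_j,g_k$ collinear. The following proposition says that this is the only obstruction.

\begin{proposition}\label{geom}
A chamber is of the form $D^g$ for some grid $g$ if and only if it has no nested triple. Two grids give the same chamber if and only if they have the same directions. If they are not collinear, they then differ by a translation and a positive scale factor.
\end{proposition}

See Appendix~B for the proof. Two things have to be shown. The directions must come from an actual configuration of $n$ points. And $D$ must satisfy the cyclical monotonicity inequalities of that configuration for cycles of every length, whereas \eqref{pair} only gives those of length two.

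\subsection{Convex maximal ancillary statistics}

\begin{assumption}\label{A3}
{\rm (Convexity) Property \eqref{avg} holds for all $x,y\in V$.}
\end{assumption}

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge1$. A statistic satisfies Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} if and only if its cells are those of the center-outward statistic $T^g$ for some grid $g$. If $g$ is not collinear, it is unique up to numbering, translation and a positive scale factor.
\end{theorem}

The proof is in Appendix~C. The assumptions do not require the values of $T$ to be permutations, nor its cells to be rearrangements of one another. The theorem leaves the grid free: every grid satisfies the assumptions, and the choice among grids has to be made on other grounds \citep{HM21}.

\section{Consequences for rank-based inference}\label{sec4}

\subsection{Aligned ranks in regression and VAR models}

Consider residuals $Z_t(\theta):=X_t-\theta Y_t$, $t\in[n]$, where $\theta$ is a $d\times q$ matrix. The vector $Y_t\in\R^q$ holds the covariates in a regression, or the stacked lags $X_{t-1},\ldots,X_{t-p}$ in a VAR($p$) model.

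\begin{corollary}\label{aligned}
Let $T$ satisfy Assumptions~\ref{A1} and~\ref{A2}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all $q$ and all data $(X_t,Y_t)$, if $T(Z(\theta))$ and $T(Z(\theta'))$ intersect, their intersection is $T(Z((\theta+\theta')/2))$.
\item The cells of $T$ are those of $T^g$ for some grid $g$.
\end{enumerate}
In that case $\theta\mapsto\max_\sigma W_\sigma(Z(\theta))$ is convex, and $-\sum_t g_{\sigma(t)}Y_t'$ is a subgradient at $\theta$ for each $\sigma\in T^g(Z(\theta))$.
\end{corollary}

Condition (i) involves no scores and no objective function. It nevertheless forces the existence of scores for which R-estimation is a convex program, as it is on the line \citep{Jaeckel72}.

\subsection{Invariance}

Univariate ranks are invariant under a group that acts transitively on the densities, and this underlies the efficiency theory of \citet{HW03}. Center-outward ranks have no such group, and they are not rotation-invariant. Theorem~\ref{main} shows that both limitations come with the three assumptions.

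\begin{corollary}\label{invar}
Let $d\ge2$, and let $T$ satisfy Assumptions~\ref{A1}--\ref{A3}, with grid $g$.
\begin{enumerate}[label=(\roman*)]
\item The family of cells of $T$ is not preserved by all rotations of $\R^d$.
\item Suppose $g$ is not collinear, and let $\Pi$ be the orthogonal projection onto the span of the $g_i-g_j$. If $h:\R^d\to\R^d$ satisfies $T(h(x_1),\ldots,h(x_n))=T(x)$ for all $x\in V$, then $\Pi h(z)=\lambda\Pi z+\mu$ for all $z\in\R^d$, with constants $\lambda>0$ and $\mu$.
\end{enumerate}
\end{corollary}

Hence $T$ cannot be invariant under a group acting transitively on $\Fd$ unless it consists of the univariate ranks of a projection.

\subsection{Some examples}

\textbf{Example 1} (\emph{componentwise ranks}, $d\ge2$). Assumption~\ref{A3} holds. So does Assumption~\ref{A2}, because no cell contains a rearrangement of almost every sample. Assumption~\ref{A1} fails.

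\smallskip\noindent
\textbf{Example 2} (\emph{the position of the maximum}, $n\ge3$). The index of the observation with the largest first coordinate satisfies Assumptions~\ref{A1} and~\ref{A3}, but not Assumption~\ref{A2}.

\smallskip\noindent
\textbf{Example 3} (\emph{radial ranks}). The ranks of $\|x_1\|,\ldots,\|x_n\|$ satisfy Assumptions~\ref{A1} and~\ref{A2}, but their cells are not convex.

\smallskip\noindent
\textbf{Example 4} (\emph{statistically equivalent blocks}, \citealp{Tukey47}). For $n=3$ and $d=2$, give rank $1$ to the observation with the largest first coordinate, and order the other two by their second coordinates. Assumptions~\ref{A1} and~\ref{A2} hold and the cells are convex, but the triple is nested. So the part of \eqref{avg} that concerns ties is needed. This rule is the limit of $T^g$ for $g=((1,0),(0,\varepsilon),(0,0))$ as $\varepsilon\downarrow0$.

\section{Conclusion}

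Distribution-freeness, maximality and convexity characterize center-outward ranks at every sample size, and leave only the grid to be chosen. Any other maximal distribution-free notion of rank in $\R^d$ must violate \eqref{avg}. We have not classified the chambers that have a nested triple. Example~4 suggests that they may all be limits of center-outward chambers, but we do not prove this.

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix A: Geometric preparation}

\subsection*{A.1 Chambers}

Given the directions of a chamber, call $v\in\R^d$ \emph{generic} if it is orthogonal to none of them. Write $i\succ_v j$ if $\ip{v}{u_{ij}}>0$. A set of indices is \emph{flat} if all its directions are parallel. It is \emph{realized} by distinct points $g_i$ if $g_i-g_j$ is a positive multiple of $u_{ij}$ for all its pairs.

\begin{lemma}\label{basic}
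Let $D$ be a chamber.
\begin{enumerate}[label=(\roman*)]
\item If $D\subset D'$, where $D'$ is closed and convex and the $D'_\sigma$ have disjoint interiors, then $D=D'$.
\item $D$ is a polyhedral cone containing all constant samples.
\item The directions in \eqref{pair} exist and are unique. For generic $v$, the relation $\succ_v$ is a linear order, and $v\one_A\in D$ for each of its initial segments $A$.
\item A flat set can be realized on a line. A triple that is not nested can be realized.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the open set $\operatorname{int}D'\setminus D$ is nonempty. It then meets $\operatorname{int}D_\sigma\subset\operatorname{int}D'_\sigma$ for some $\sigma\ne\id$, which is impossible.

(ii) A constant sample lies in some $D_\sigma$, hence in all of them. For $\sigma\ne\id$, choose a linear form $\ell_\sigma\neq0$ that is nonnegative on $D$ and nonpositive on $D_\sigma$. Apply (i) to $D':=\{x:\ell_\sigma(x)\ge0,\ \ell_\sigma(\sigma^{-1}x)\le0\text{ for all }\sigma\ne\id\}$.

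(iii) The set $\{x_i-x_j:x\in\operatorname{int}D\}$ is open and convex. It omits $0$, because a sample with $x_i=x_j$ is fixed by a transposition. This gives $u_{ij}$, and we set $u_{ji}:=-u_{ij}$.

Let $v$ be generic and $0<k<n$. Some rearrangement $v\one_A$ of $v\one_{[k]}$ lies in $D$. By \eqref{pair}, $i\succ_vj$ for all $i\in A$ and $j\notin A$. Any two sets with this property are comparable by inclusion. So $\succ_v$ is a linear order and these sets are its initial segments. In particular, every generic $v$ with $\ip{v}{u_{ij}}>0$ equals $x_i-x_j$ for some $x\in D$, and uniqueness follows.

(iv) Place a flat set on a line in the order $\succ_v$. For a triple, transitivity shows that no $v$ has positive inner product with all of $u_{ij},u_{jk},u_{ki}$. By Gordan's theorem, $\alpha u_{ij}+\beta u_{jk}+\gamma u_{ki}=0$ with nonnegative coefficients, not all zero. If all three are positive, this is a realization. Otherwise two of the vectors are opposite, and the triple is nested or flat.
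\end{proof}

An index $a$ is \emph{extreme} if it is at the top of $\succ_v$ for some generic $v$. There are at least two extreme indices (use $v$ and $-v$). For extreme $a$, Lemma~\ref{basic}(iii) and closedness give
\[
K_a:=\{v:v\one_a\in D\}=\{v:\ip{v}{u_{aj}}\ge0\text{ for all }j\ne a\}.
\]
These cones cover $\R^d$ and have disjoint interiors. Let $D^{-a}$ be the projection of $D$ that deletes $x_a$, and write samples as $(x_a,y)$.

\begin{lemma}\label{delete}
Let $n\ge3$, and let $a$ be at the top of $\succ_v$ for a generic $v$. Then $y\in D^{-a}$ if and only if $(Nv,y)\in D$ for all large $N$, and the same holds for the interiors. The set $D^{-a}$ is a chamber, with directions $u_{ij}$, $i,j\ne a$.
\end{lemma}

\begin{proof}
Since $v\in\operatorname{int}K_a$, we have $(Nv-z)\one_a\in D$ for any $z\in\R^d$ and all large $N$. Adding this to $(z,y)$ proves the first statement. It follows that the rearrangements of $D^{-a}$ have disjoint interiors.

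If $(Nv,y)\in D_\sigma$ and $\sigma(a)\ne a$, then \eqref{pair} gives $\ip{y_j-Nv}{u_{a\sigma(a)}}\ge0$ for $j=\sigma^{-1}(a)$. This fails for large $N$. So the rearrangements of $D^{-a}$ cover the space. Finally, $D^{-a}$ is polyhedral, and it inherits \eqref{pair}.
\end{proof}

\begin{lemma}\label{rigid}
Two grids with the same directions have the same chamber. If they are not collinear, or have only two points, they differ by a translation and a positive scale factor.
\end{lemma}

\begin{proof}
Write $g'_i-g'_j=\lambda_{ij}(g_i-g_j)$ with $\lambda_{ij}>0$. The three factors of a nondegenerate triangle are equal. Fix one such triangle. Every other point forms a nondegenerate triangle with two of its vertices, which proves the second statement. For collinear grids, the rearrangement inequality shows that the chamber depends only on the direction of the line and the order of the points.
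\end{proof}

\subsection*{A.2 Triangulations}

Let $g$ be a non-collinear grid. Given heights $\phi_1,\ldots,\phi_n$, call $F\subset[n]$ a \emph{face} if some affine function is at most $\phi_j$ at every $g_j$, with equality exactly for $j\in F$. For generic heights, the faces are the simplices of a regular triangulation of the convex hull of $g$ \citep[Chapter~2]{DRS10}. By a \emph{triangulation} we always mean a regular one in which every index is a vertex.

A \emph{cycle} of a triangulation is a cyclic permutation $\sigma$ such that $\{i,\sigma(i)\}$ is an edge whenever $\sigma(i)\ne i$. Transpositions along edges are included. The \emph{link} of a vertex $a$ is the graph whose vertices are the neighbors of $a$ and whose edges are the pairs that form a triangle with $a$. We use three elementary facts.
\begin{enumerate}[label=(T\arabic*)]
\item The link of a vertex is connected. It is the edge graph of a triangulated ball or sphere of dimension at least one.
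\item The vertices lying in an open half-space induce a connected subgraph. Indeed, for a generic linear function, every vertex but the lowest has a lower neighbor.
\item A nondegenerate triangle $\Delta$ of gridpoints that contains no other gridpoint is a face of some triangulation. Take the heights $\|g_j\|^2+N\operatorname{dist}(g_j,\Delta)$ with $N$ large, and perturb them.
\end{enumerate}

For $z\in V$ and heights $\phi$, put $s(i,j):=\phi_j-\phi_i-\ip{z_i}{g_j-g_i}$. Then
\begin{equation}\label{slack}
W_{\id}(z)-W_\pi(z)=\sum_i s(i,\pi(i))\qquad\text{for all }\pi\in\Sn .
\end{equation}
We say that $\pi$ is \emph{tight} at $z$ if $W_\pi(z)=W_{\id}(z)$.

\begin{lemma}\label{facets}
Every facet of $D^g$ is given by an inequality $W_{\id}\ge W_\gamma$, where $\gamma$ is a cycle of some triangulation.
\end{lemma}

\begin{proof}
The cone $D^g$ has $g$ in its interior. Let $z$ be in the relative interior of a facet. The forms $W_{\id}-W_\pi$ of the permutations tight at $z$ are proportional. So the corresponding vectors $(g_{\pi(i)})_i\in V$ lie on a line through $g$. They all have the norm of $g$, so exactly one $\gamma\ne\id$ is tight. It is a single cycle, since each of its cycles is tight as well.

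By strict complementarity in linear programming \citep{GT56}, applied to the assignment problem at $z$, there are heights with $s(i,j)\ge0$ and with equality exactly for $j\in\{i,\gamma(i)\}$. Each set $\{i,\gamma(i)\}$ is therefore a face. These faces are simplices, and they persist under a small generic perturbation of the heights.
\end{proof}

\setcounter{section}{2}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix B: Proof of Proposition~\ref{geom}}

Let $D$ be a chamber and $g$ a non-collinear grid. Call a permutation $\gamma$ \emph{valid} if $W_{\id}\ge W_\gamma$ and $W_{\id}\ge W_{\gamma^{-1}}$ on $D$. Since $W_\gamma(\pi x)=W_{\gamma\pi}(x)$, a valid $\gamma$ satisfies
\begin{equation}\label{valid}
W_\pi\ge W_{\gamma\pi}\quad\text{and}\quad W_\pi\ge W_{\gamma^{-1}\pi}\qquad\text{on }D_\pi,\ \text{for every }\pi .
\end{equation}
The next two lemmas assume the following for two distinct indices $a$ and $b$:
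\begin{equation}\label{H}
\text{every permutation that fixes $a$ or fixes $b$ is valid.}
\end{equation}

Let $\sigma$ be a cycle of length at least three. An \emph{ear} of $\sigma$ is a simple path $i,w_1,\ldots,w_m$, $m\ge1$, in a triangulation having $\sigma$ as a cycle, such that
\begin{itemize}
\item $i$ and $w_m$ lie on $\sigma$, and $w_1,\ldots,w_{m-1}$ do not;
\item $\{i,\sigma(i),w_1\}$ is a triangle.
\end{itemize}
An ear determines two further cycles of that triangulation. With $\leadsto$ denoting motion along $\sigma$, they are
\[
\tau:\ i\to w_1\to\cdots\to w_m\leadsto i,\qquad
\kappa:=\sigma\tau^{-1}:\ w_1\to\sigma(i)\leadsto w_m\to w_{m-1}\to\cdots\to w_1 .
\]
Note that $\kappa$ fixes $i$, and that $\tau$ fixes $\sigma(i)$ unless $w_m=\sigma(i)$. The ear is \emph{sound} if $\tau$ and $\kappa$ are both valid.

\begin{lemma}\label{ears}
Assume \eqref{H}. Let $\sigma$ pass through $a$ and $b$, and let it have two sound ears with different cycles $\tau$ and $\tau'$. The ears may belong to different triangulations. Then $\sigma$ is valid.
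\end{lemma}

\begin{proof}
\emph{Step 1: a sample with exactly three tight permutations.} Consider the first ear and the heights of its triangulation. Attach a face $F_j$ to each index $j$ as follows:
\begin{itemize}
\item $F_i:=\{i,\sigma(i),w_1\}$;
\item $F_j:=\{j,\sigma(j)\}$ for the other $j$ on $\sigma$;
\item $F_{w_l}:=\{w_l,w_{l+1}\}$ for $l<m$;
\item $F_j:=\{j\}$ otherwise.
\end{itemize}
Let $z_j$ be the gradient of an affine function that defines $F_j$. Then $s(j,l)\ge0$, with equality exactly for $l\in F_j$. By \eqref{slack}, the permutations tight at $z$ are $\id$, $\tau$ and $\sigma$.

\emph{Step 2: if $z\in D_\pi$, then $\pi$ is tight at $z$.} Call the sum of the $s(j,l)$ over a set of arcs $j\to l$ its \emph{slack}. By \eqref{valid} and \eqref{H}, $\pi$ has minimal slack among the permutations with the same preimage of $a$, and also among those with the same preimage of $b$.

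Suppose that a cycle of $\pi$ has positive slack. It contains both $a$ and $b$, for otherwise deleting it would contradict minimality. Split it into a path $P_1$ from $a$ to $b$ and a path $P_2$ from $b$ to $a$. By symmetry, assume that $P_1$ has positive slack. Replace $P_1$ by the path from $a$ to $b$ along $\sigma$, which has zero slack. The resulting closed walk contains a simple cycle through the last arc of $P_2$. As a permutation, this cycle has the same preimage of $a$ as $\pi$, and its slack is at most that of $P_2$. This contradicts minimality.

\emph{Step 3: a common face of $D$ and $D_\sigma$.} The sets $D_\pi$ are closed, so by Step~2 a neighborhood of $z$ is covered by $D$, $D_\tau$ and $D_\sigma$. The forms $W_{\id}-W_\tau$ and $W_\tau-W_\sigma$ are linearly independent, because their $i$th coefficients $g_i-g_{w_1}$ and $g_{w_1}-g_{\sigma(i)}$ are.

Since $\tau$ and $\kappa$ are valid, \eqref{valid} shows that a sample near $z$ with $W_{\id}>W_\tau>W_\sigma$ lies neither in $D_\tau$ nor in $D_\sigma$. So it lies in $D$. Likewise, a sample near $z$ with $W_\sigma>W_\tau>W_{\id}$ lies in $D_\sigma$. By closedness, $D\cap D_\sigma$ contains a neighborhood of $z$ in the subspace $U:=\{W_{\id}=W_\tau=W_\sigma\}$.

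\emph{Step 4: conclusion.} The second ear gives a subspace $U'$ in the same way. Both $U$ and $U'$ have codimension one in the hyperplane $H:=\{W_{\id}=W_\sigma\}$. They are different, because $\tau'$ is not tight at $z$. So $D\cap D_\sigma$ spans a subspace containing $H$.

A nonzero linear form that is nonnegative on $D$ and nonpositive on $D_\sigma$ vanishes on $D\cap D_\sigma$. It is therefore a multiple of $W_{\id}-W_\sigma$, and the multiple is positive by Step~3. Thus $W_{\id}\ge W_\sigma$ on $D$ and $W_\sigma\ge W_{\id}$ on $D_\sigma$. The second inequality says that $W_{\id}\ge W_{\sigma^{-1}}$ on $D$.
\end{proof}

\begin{lemma}\label{link}
Assume \eqref{H}, and let $\sigma$ be a cycle of a triangulation with $\sigma(p)=a$ and $\sigma(a)=q$. Suppose that $p$ and $q$ are joined, in the link of $a$, by a simple path such that the transposition $(a\,w)$ is valid for each of its vertices $w$. Then $\sigma$ is valid.
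\end{lemma}

\begin{proof}
We use induction on the length of the path. If $p=q$, then $\sigma=(a\,p)$. If $\sigma$ fixes $b$, use \eqref{H}. Otherwise we construct two ears.

The first ear starts at $p$ and follows the path until it next meets $\sigma$. Its cycle $\tau$ fixes $a$. Its cycle $\kappa$ passes through $w_1,a,q$, where $w_1$ is the successor of $p$ on the path.

The second ear starts at $a$, moves to the predecessor $w_1'$ of $q$ on the path, and follows the path backwards until it meets $\sigma$ (possibly at $w_1'$ itself). Its cycle $\kappa'$ fixes $a$. Its cycle $\tau'$ passes through $p,a,w_1'$.

Both ears are sound, by \eqref{H} and the induction hypothesis, and $\tau\ne\tau'$. Lemma~\ref{ears} applies.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{geom}.} Necessity was noted in Section~\ref{sec3}, and the statements on uniqueness follow from Lemmas~\ref{basic}(iii) and~\ref{rigid}. We prove sufficiency by induction on $n$.

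If $[n]$ is flat, realize it on a line by a grid $g$. Then \eqref{pair} and the rearrangement inequality give $D\subset D^g$, and Lemma~\ref{basic}(i) gives equality. This covers $n=2$. Assume from now on that $n\ge3$ and that $[n]$ is not flat.

For extreme $a$, Lemma~\ref{delete} and the induction hypothesis show that $D^{-a}$ is the chamber of a grid realizing $[n]\setminus\{a\}$. By Lemma~\ref{rigid}, any grid realizing that set will do. Hence:
\begin{equation}\label{chart}
\text{if $a$ is extreme and $g$ realizes $[n]\setminus\{a\}$, every permutation fixing $a$ is valid.}
\end{equation}

\emph{Step 1: it suffices to realize $[n]$.} Suppose that $g$ realizes $[n]$, and let $a,b$ be two extreme indices. Then \eqref{H} holds by \eqref{chart}, and all transpositions are valid by \eqref{pair}. By (T1) and Lemma~\ref{link}, every cycle of every triangulation is valid. Lemma~\ref{facets} gives $D\subset D^g$, and Lemma~\ref{basic}(i) gives $D=D^g$.

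\emph{Step 2: the case where some $n-1$ indices are flat.} This includes $n=3$. Let $p$ be the remaining index, and let $e$ be parallel to the directions of the flat set. Choose $j_0$ such that $u_{pj_0}$ is not parallel to $e$, and fix $g_p,g_{j_0}$ realizing this pair.

For every other $j$, the triple $\{p,j_0,j\}$ is realized by a nondegenerate triangle, by Lemma~\ref{basic}(iv). This defines a point $g_j$ on the line $g_{j_0}+\R e$. For two such indices $j,j'$, realize $\{p,j,j'\}$ by a triangle with two vertices at $g_p$ and $g_j$. Its third vertex lies on $g_{j_0}+\R e$ and on $g_p+\R u_{pj'}$, so it is $g_{j'}$. Thus $g$ realizes $[n]$.

In the remaining steps, no $n-1$ indices are flat. In particular $n\ge4$.

\emph{Step 3: a grid that realizes all pairs but one.} Let $a$ be extreme. If $K_a$ were a half-space, all the $u_{aj}$ would be equal, and $[n]$ would be flat since no triple is nested. So $K_a$ has two facets with non-parallel normals.

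In the relative interior of one of them, choose $v_0$ orthogonal only to those directions that are parallel to the normal of the facet. Just across the facet near $v_0$, the top index is an extreme index $b\ne a$. The facet therefore lies in $u_{ab}^\perp$, and
\begin{equation}\label{edge}
v\one_a\in D\quad\text{and}\quad v\one_b\in D\qquad\text{for all $v\in u_{ab}^\perp$ near $v_0$.}
\end{equation}
The other facet gives an extreme index $c\ne a,b$ in the same way.

If $n\ge5$, the complements of $\{a,b\}$ and $\{a,c\}$ are not both flat. Indeed, they share two indices, so in a realization of $[n]\setminus\{a\}$ they would lie on the same line. Exchanging $b$ and $c$ if necessary, we may assume that $M:=[n]\setminus\{a,b\}$ is not flat or has two elements.

By Lemma~\ref{rigid}, realizations of $[n]\setminus\{a\}$ and $[n]\setminus\{b\}$ can be made to agree on $M$. This gives points $g_1,\ldots,g_n$ that realize every pair except possibly $\{a,b\}$. We have $g_a\ne g_b$. Otherwise $u_{aj}=u_{bj}$ for all $j\in M$, so that all the $u_{aj}$ would be parallel to $u_{ab}$ and $[n]\setminus\{b\}$ would be flat. So $g$ is a non-collinear grid, and \eqref{H} holds by \eqref{chart}. It remains to show that $g_a-g_b$ is a positive multiple of $u_{ab}$.

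Suppose that some triple $\{a,b,j\}$ is flat. Its middle element is never at the top, so the middle element is $j$. Then $u_{aj}=u_{jb}=u_{ab}$, and we are done.

Otherwise every triple $\{a,b,j\}$ is realized by a nondegenerate triangle. No $g_j$, $j\in M$, then lies on the line through $g_a$ and $g_b$. By \eqref{edge} and the choice of $v_0$,
\begin{equation}\label{below}
\ip{v_0}{g_j}<\min\{\ip{v_0}{g_a},\ip{v_0}{g_b}\}\qquad\text{for all }j\in M .
\end{equation}

\emph{Step 4: there is a valid cycle $\sigma$ with $\sigma(a)=b$.} We apply Lemma~\ref{ears} to two ears starting at $a$. Such an ear is sound as soon as it does not end at $b$, because then $\tau$ fixes $b$ and $\kappa$ fixes $a$.

A gridpoint $g_k$, $k\in M$, nearest to the line through $g_a$ and $g_b$ forms with them a triangle that contains no other gridpoint. By (T3), $\{a,b\}$ is an edge of some triangulation. There are three cases.

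(a) \emph{The edge lies in two triangles $\{a,b,k\}$ and $\{a,b,k'\}$ of this triangulation.} Take $\sigma:a\to b\to k'\to a$. One ear is $a,k'$. The other goes from $a$ to $k$, and then to $k'$ along a simple path within $M$. Such a path exists by \eqref{below} and (T2).

If (a) fails, the grid is planar and the segment from $g_a$ to $g_b$ lies on the boundary of its convex hull.

(b) \emph{Some gridpoint is interior to this polygon.} Let $g_k$ be an interior gridpoint nearest to the line through $g_a$ and $g_b$. By (T3), $\{a,b,k\}$ is a face of a triangulation. Let $\sigma$ be the link of $k$, which is a cycle, oriented so that $\sigma(a)=b$. Put $w:=\sigma^{-1}(a)$, so that $w\ne b$.

The ear $a,k,w$ is sound. For the ear $a,k,b$, the cycle $\kappa$ fixes $a$, and the cycle $\tau$ passes through $w,a,k$. Now $\{w,k\}$ is an edge of the link of $a$, and the transpositions $(a\,w)$ and $(a\,k)$ fix $b$. So $\tau$ is valid by Lemma~\ref{link}, and this ear is sound too.

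(c) \emph{All gridpoints lie on the boundary of the polygon.} Let $\sigma$ be the boundary cycle, oriented so that $\sigma(a)=b$. It is a cycle of every triangulation. Put $k:=\sigma^{-1}(a)$ and $k':=\sigma(b)$; these differ since $n\ge4$.

The triangle $\{a,b,k\}$ contains no other gridpoint. Indeed, such a point would lie on its side $\{b,k\}$, which would then be part of the boundary, and $[n]\setminus\{a\}$ would be flat. The same argument applies to $\{a,b,k'\}$. By (T3), both $a,k$ and $a,k'$ are ears, and they are sound.

In each case the two ears have different cycles $\tau$, so $\sigma$ is valid.

\emph{Step 5: the last direction.} For $v$ as in \eqref{edge}, the sample $v\one_a$ lies in $D$. It also lies in $D_\sigma$, because $\sigma(v\one_a)=v\one_b$. Since $\sigma$ is valid,
\[
0=W_{\id}(v\one_a)-W_\sigma(v\one_a)=\ip{v}{g_a-g_b}.
\]
These $v$ span $u_{ab}^\perp$, so $g_a-g_b=\lambda u_{ab}$ with $\lambda\ne0$. For $v\in\operatorname{int}K_a$, validity gives $\ip{v}{g_a-g_b}\ge0$, while $\ip{v}{u_{ab}}>0$. Hence $\lambda>0$, and $g$ realizes $[n]$. Step~1 completes the proof. \qed

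\setcounter{section}{3}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix C: Proofs of Lemma~\ref{complete}, Theorem~\ref{main}, and Corollaries~\ref{aligned} and~\ref{invar}}

\noindent\textbf{Proof of Lemma~\ref{complete}.} By exchangeability, the probability of $B$ is $\mathrm{E}[k_B]/n!$. Suppose that it equals $k/n!$ for all $f\in\Fd$. The class $\Fd$ is convex and $k_B$ is symmetric, so polarization gives
\[
\int(k_B(x)-k)\prod_i f_i(x_i)\,dx=0\qquad\text{for all }f_1,\ldots,f_n\in\Fd .
\]
The linear span of $\Fd$ contains the indicators of boxes, so $k_B=k$ a.e. The converse is clear.

If $k\ge2$, keep the $x\in B$ that come first, in lexicographic order, among their rearrangements lying in $B$. They form a distribution-free event of probability $1/n!$. If $k=1$, a distribution-free subset of $B$ has probability $0$ or $1/n!$. The second statement follows. \qed

\bigskip\noindent\textbf{Proof of Theorem~\ref{main}.} The statistic $T^g$ satisfies Assumptions~\ref{A1} and~\ref{A2} by Lemma~\ref{complete}. It satisfies Assumption~\ref{A3} because the $W_\sigma$ are linear. Uniqueness of the grid follows from Proposition~\ref{geom}.

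Conversely, let $T$ satisfy the three assumptions. Its cells are closed and midpoint convex, hence convex. By Lemma~\ref{complete}, they are chambers and there are $n!$ of them. They are cones by Lemma~\ref{basic}(ii), so Assumption~\ref{A3} gives:
\begin{equation}\label{S}
\text{if $x$ and $y$ lie in a common cell, every cell containing $x+y$ contains both.}
\end{equation}
We prove by induction on $n$ that any finite family of chambers which covers $V$, has disjoint interiors and satisfies \eqref{S} is $\{D^g_\sigma:\sigma\in\Sn\}$ for some $g$. For $n=2$ the family consists of two complementary half-spaces, and the claim is clear. Let $n\ge3$.

\emph{Step 1: deleting an extreme index.} Let $D$ be a cell and $a$ an extreme index of $D$. Choose $v\in\operatorname{int}K_a$ that is generic for all cells. The cells containing $v\one_a$ are those that have $a$ at the top of $\succ_v$. By \eqref{pair}, for each $y$ and all large $N$, only these cells can contain $(Nv,y)$.

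By Lemma~\ref{delete}, their projections are therefore chambers that cover $(\R^d)^{n-1}$, have disjoint interiors and satisfy \eqref{S}. By the induction hypothesis, these projections are the rearrangements of $D^{-a}$, and $[n]\setminus\{a\}$ can be realized for $D$.

\emph{Step 2: no cell has a nested triple.} Suppose first that $n=3$, and that a cell $D$ has $u_{13}=u_{23}=e\ne\pm u_{12}$. Then $v\one_3\in D$ for all $v\perp e$. Apply \eqref{S} to $v\one_3+(-v)\one_3=0$: every cell contains these samples. So in every cell, the directions of the pairs $\{1,3\}$ and $\{2,3\}$ are $\pm e$.

A cell $D'$ containing $(e,-e,0)$ then has $u'_{13}=u'_{32}=e$, and hence $u'_{12}=e$ by transitivity. So $v\one_2\in D'$ for all $v\perp e$. By \eqref{S} again, these samples lie in $D$. This forces $u_{12}=\pm e$, a contradiction.

Now let $n\ge4$. By Step~1, a nested triple of $D$ contains all the extreme indices. If there are only two, say $p$ and $q$, then $K_p$ and $K_q$ are complementary half-spaces. In that case $u_{pi}=u_{iq}=u_{pq}$ for all other $i$, and the triple is flat, not nested.

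So the extreme indices are $i,j,k$, with $u_{ik}=u_{jk}\ne\pm u_{ij}$. Choose $v\perp u_{ik}$ with $\ip{v}{u_{ij}}\ne0$, and a fourth index $l$. The triples $\{l,i,k\}$, $\{l,j,k\}$ and $\{l,i,j\}$ each omit an extreme index, so they can be realized. The first two show that $\ip{v}{u_{li}}$, $\ip{v}{u_{lk}}$ and $\ip{v}{u_{lj}}$ have the same sign. The third shows that this sign is not zero. For a generic vector near $v$ or near $-v$, the index $l$ is then above all the extreme indices, which is impossible.

By Proposition~\ref{geom}, every cell is the chamber of some grid.

\emph{Step 3: all cells come from the same grid.} Let $D=D^g$ be a cell. Call $a$ \emph{good} if $g_a$ is a vertex of the convex hull of $g$ and one of the following holds: $g$ is collinear, or $n=3$, or the points $g_j$, $j\ne a$, are not collinear. There are at least two good indices. Indeed, a non-collinear grid has at least three vertices, and for $n\ge4$ at most one of its points has a collinear complement.

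Let $a$ be good and let $\pi$ fix $a$. We claim that $D_\pi$, which is the chamber of the grid $(g_{\pi(i)})_i$, is a cell. Take $v$ as in Step~1. There is a cell $D'=D^{g'}$ that contains $v\one_a$ and has the same projection as $D_\pi$.

For $w\in K_a$ and large $N$, both $w\one_a$ and $(Nv-w)\one_a$ lie in $D$, and their sum lies in $D'$. By \eqref{S}, $w\one_a\in D'$. The same argument applies with $D$ and $D'$ exchanged. So $D$, $D_\pi$ and $D'$ have the same cone $K_a$.

If $g$ is collinear, $K_a$ is a half-space. Then $D'$ and $D_\pi$ have the same directions, and they coincide.

Otherwise, by Lemma~\ref{rigid}, we may normalize $g'$ so that $g'_j=g_{\pi(j)}$ for $j\ne a$. For $w$ on the boundary of $K_a$,
\[
\ip{w}{g'_a}=\max_{j\ne a}\ip{w}{g_j}=\ip{w}{g_a}.
\]
That boundary spans $\R^d$, because $K_a$ is not a half-space. So $g'_a=g_a$ and $D'=D_\pi$. This proves the claim.

Finally, let $a\ne b$ be good for $g$. The claim applies to every cell. So if $D_\sigma$ is a cell, then so is $D_{\gamma\sigma}$ for every $\gamma$ that fixes $a$ or fixes $b$. For $n\ge3$ these $\gamma$ generate $\Sn$. Hence all the $D^g_\sigma$ are cells. They cover $V$, so there is no other cell. \qed

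\bigskip\noindent\textbf{Proof of Corollary~\ref{aligned}.} Residuals are affine in $\theta$, so (ii) implies (i). Conversely, given $x,y\in V$, take $q=d$, $X_t=x_t$ and $Y_t=x_t-y_t$. Then $Z(0)=x$ and $Z(I_d)=y$. So (i) implies Assumption~\ref{A3}, and Theorem~\ref{main} gives (ii). The last statement holds because the function is a maximum of affine functions of $\theta$. \qed

\bigskip\noindent\textbf{Proof of Corollary~\ref{invar}.} (i) A rotation that preserves the family of cells permutes the finitely many directions $u_{ij}$. For $d\ge2$, not every rotation does.

(ii) For $z,z'\in\R^d$, we have $\ip{z-z'}{g_i-g_j}\ge0$ if and only if $D^g$ contains a sample with values in $\{z,z'\}$ such that $x_i=z$ and $x_j=z'$. So $h$ preserves the sign of $\ip{z-z'}{g_i-g_j}$. This means that
\[
\ip{h(z)}{g_i-g_j}=\chi_{ij}\big(\ip{z}{g_i-g_j}\big)
\]
for strictly increasing functions $\chi_{ij}$. If $g_i,g_j,g_k$ are not collinear, then $\chi_{ik}(s+t)=\chi_{ij}(s)+\chi_{jk}(t)$ for all real $s,t$. Increasing solutions of this equation are affine, with a common positive slope. Applying this to the triples of a maximal affinely independent set of gridpoints gives the result. \qed

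\end{document}
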